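\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Cal{\mathcal}
\def\eb{\varepsilon}
\def\diag{\operatorname{diag}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{problem}[proposition]{Problem}
\numberwithin{equation}{section}

\title[The Takens theorem for quadratic vector fields]
{Determining coordinates and the Takens theorem for quadratic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reconstruction of a flow in $\R^n$ from one prescribed scalar observable when the vector field may vary only in a small finite-dimensional family. The known generic embedding theorems use arbitrary smooth perturbations or polynomials whose degree grows with the number of measurements. We show that degree two is enough in every dimension. For any smooth vector field, any observable without critical points and almost every quadratic perturbation of the field, $2n+1$ time derivatives or closely spaced values of the observable give an embedding. In particular, the Takens theorem holds for a fixed coordinate inside the class of polynomial vector fields of any given degree $m\ge2$, and the number $2n+1$ is sharp there. Moreover, a typical scalar signal determines the equations themselves up to an affine change of variables. The proof reduces the problem to linear systems at a pair of equilibria. Several examples are given.
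\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}
A large part of nonlinear time series analysis rests on the expectation that the state of a deterministic system
\begin{equation}\label{0.ode}
\dot x=F(x),\qquad x\in\R^n,
\end{equation}
can be recovered from the history of a single scalar measurement $h(x(t))$. Following \cite{PCFS}, one replaces the unknown state either by the {\it derivative coordinates}
$$
J^F_k(x):=\big(h(x),D_Fh(x),\dots,D_F^{k-1}h(x)\big),\qquad D_F:=F\cdot\nabla,
$$
or by the {\it delay coordinates}
$$
T^F_{k,\tau}(x):=\big(h(x),h(S(\tau)x),\dots,h(S((k-1)\tau)x)\big),
$$
where $S(t)$ is the local flow of \eqref{0.ode}. This practice is supported by the theorem of Takens \cite{Tak}: on a compact $n$-dimensional manifold, both maps are embeddings for $k=2n+1$ and a generic pair $(F,h)$, see also \cite{Ae,GK}. Sauer, Yorke and Casdagli \cite{SYC} replaced genericity by prevalence and treated fractal sets, and Robinson \cite{Rob} extended their result to infinite dimensions.
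\par
Kalantarov, Kostianko and Zelik \cite{KKZ} applied these ideas to the theory of determining functionals, which goes back to \cite{FP}. Recall that $h$ is {\it asymptotically determining} if any two trajectories whose observations approach each other as $t\to\infty$ also approach each other in the phase space. They proved that one suitable nonlinear functional suffices for a dissipative parabolic equation with finitely many equilibria. In general, the least number of functionals exceeds the embedding dimension of the set of equilibria by at most one. Thus the real obstruction to observing a system by one scalar signal lies in its equilibria, however complicated the rest of the dynamics may be.
\par
All these results perturb the observable in a rich class. For instance, polynomials of degree $2k$ are used in \cite{SYC,KKZ}. The situation in applications is usually quite different. The observable is dictated by the experiment and is often just one coordinate, while the model belongs to a small class. Very often it is quadratic, as are the Lorenz and R\"ossler systems, the Galerkin models of hydrodynamics and the equations of bimolecular kinetics. A generic statement about all smooth pairs $(F,h)$ says nothing about such a class. The usual proofs do not apply either, since they prescribe the perturbation independently at $2k$ points, or prescribe its jets of order about $k$ at two points. A quadratic polynomial cannot be prescribed even at four collinear points.
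\par
The closest earlier work is due to Navarrete and Viswanath, who proposed to fix a linear observable and to perturb the dynamics instead. For flows, they proved the embedding property on periodic orbits of $C^r$-generic vector fields \cite{NV1}. For diffeomorphisms, they proved it for almost every polynomial perturbation of a degree which grows with the number of delays \cite{NV2}. On the algebraic side, it is classical that finitely many derivatives decide whether two states of a polynomial system give the same signal \cite{In}, and the algebraic relations between solutions of very general polynomial systems have been studied by model theory \cite{Ja}. These results do not provide the bound $2n+1$. To the best of our knowledge, the following question has remained open:
\par\smallskip
{\it Does the Takens theorem hold for a fixed coordinate within the class of polynomial vector fields of a fixed degree, in particular for quadratic ones?}
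\par\smallskip
We answer it affirmatively in all dimensions, as a consequence of a more general prevalence theorem. Let $\Cal P_m$ be the space of polynomial vector fields in $\R^n$ of degree at most $m$, endowed with the Lebesgue measure. We assume throughout that $n\ge2$.

\begin{theorem}\label{Th0.main}
Let $\Omega\subset\R^n$ be open, let $F_0\in C^\infty(\Omega,\R^n)$ be arbitrary and let $h\in C^\infty(\Omega,\R)$ have no critical points. Then, for almost every $Q\in\Cal P_2$, the vector field $F=F_0+Q$ has the following properties: the map $J^F_{2n}$ is an immersion of $\Omega$, and the map $J^F_{2n+1}$ is injective on $\Omega$.
\end{theorem}

The corresponding statement for delays follows.

\begin{corollary}\label{Cor0.delay}
Let $F$ have the properties stated in Theorem \ref{Th0.main} and let $K\subset\Omega$ be compact. Then, for all sufficiently small $\tau>0$, the map $T^F_{2n+1,\tau}$ is a smooth embedding of a neighbourhood of $K$, and
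\begin{equation}\label{0.lip}
|x-y|\le C_\tau\max_{0\le j\le 2n}|h(S(j\tau)x)-h(S(j\tau)y)|,\qquad x,y\in K.
\end{equation}
In particular, $h$ is asymptotically determining for trajectories staying in $K$.
\end{corollary}

For polynomial systems, the exceptional set is algebraic and the state is recovered by a polynomial formula.

\begin{theorem}\label{Th0.pol}
Let $m\ge2$ and let $h\ne0$ be a linear functional on $\R^n$. Then there is a proper algebraic subset $\Cal Z\subset\Cal P_m$ such that every $F\in\Cal P_m\setminus\Cal Z$ admits a polynomial map $\Psi:\R^{2n+1}\to\R^n$ with
\begin{equation}\label{0.inv}
\Psi(J^F_{2n+1}(x))=x,\qquad x\in\R^n.
\end{equation}
In particular, Corollary \ref{Cor0.delay} applies to $F$. In contrast, $J^F_{2n}$ is not injective for all $F$ in some non-empty open subset of $\Cal P_m$.
\end{theorem}

Formula \eqref{0.inv} also allows us to recover the equations, although $n-1$ of the variables are never measured.

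\begin{corollary}\label{Cor0.id}
Let $m\ge2$ and let $h\ne0$ be linear. For almost every $(F,x_0)\in\Cal P_m\times\R^n$, the solution $x(t)$ of \eqref{0.ode} with $x(0)=x_0$ has the following property. Suppose that $h(x(t))=\tilde h(y(t))$ on some time interval, where $y(t)$ solves a polynomial system $\dot y=G(y)$ of degree at most $m$ in dimension $n'\le n$ and $\tilde h$ is linear. Then $n'=n$, and there is an invertible affine map $\Phi$ such that
$$
x(t)=\Phi(y(t)),\qquad \Phi'G=F\circ\Phi,\qquad h\circ\Phi=\tilde h.
$$
\end{corollary}

This may be compared with the uniqueness of minimal realizations, which holds up to a linear map for linear systems \cite{Kal} and up to a diffeomorphism for nonlinear ones \cite{Sus}.
\par
The proof of Theorem \ref{Th0.main} is a dimension count in which, as in \cite{KKZ}, equilibria play the central role. Fix two points $x\ne y$ and consider the set of all $Q$ for which their signals agree to high order. One way to achieve this, if $h(x)=h(y)$, is to make both points equilibria, which costs $2n$ conditions on $Q$. We show that no other way is essentially cheaper. To this end, we let $Q$ tend to infinity along the vector fields vanishing at $x$ and $y$. The dimension of the set in question cannot drop in this limit, and its equations become those of two {\it linear} systems at their equilibria. Only the $1$-jets of $Q$ at $x$ and $y$ enter the limit equations, and this is why the degree need not grow with $n$. For quadratic $Q$, these two jets satisfy one vector relation, which loses one condition in the count. We regain it by using the invariance of the problem under the flow.
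\par
The rest of the text is arranged in the following way. Section \ref{s1} contains three general lemmas. The linear problems are solved in Section \ref{s2}, and the results stated above are proved in Section \ref{s3}. Examples, including the one which shows that $2n+1$ is sharp, are collected in Section \ref{s4}. We close with some open problems in Section \ref{s5}.

\section{Preliminaries}\label{s1}
Here we prepare the tools for the dimension count. Dimensions of complex algebraic sets are always complex ones. We will use without further comment that the real points of a complex algebraic set of dimension $d$ form a set of real dimension at most $d$. For a polynomial map $f=(f_1,\dots,f_r)$ on a complex vector space, we denote
$$
V(f):=\{f=0\},\qquad \Sigma(f):=\{f=0,\ \operatorname{rank}df<r\}.
$$
The first lemma is a version of the standard degeneration to initial forms, cf. \cite[Section 15.8]{Ei}.

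\begin{lemma}\label{Lem1.deg}
Let $X$ and $U$ be finite-dimensional complex spaces and let $f_j(\xi,\upsilon)$, $1\le j\le r$, be polynomials on $X\times U$. Assume that $f_j$ has degree at most $a_j$ in $\xi$, and let $g_j$ be its homogeneous component of degree $a_j$ in $\xi$, possibly zero. Then
$$
\dim V(f)\le\dim V(g),\qquad \dim\Sigma(f)\le\dim\Sigma(g).
$$
\end{lemma}
\begin{proof}
Let $W$ be an irreducible component of $V(f)$ and let $\widetilde W$ be the Zariski closure of
$$
\{(\eb\xi,\upsilon,\eb):\ (\xi,\upsilon)\in W,\ \eb\in\C\setminus\{0\}\}.
$$
This set is irreducible and has dimension $\dim W+1$. It contains $(0,\upsilon,0)$ for every $(\xi,\upsilon)\in W$, so its section by the hyperplane $\eb=0$ is non-empty. By the Krull principal ideal theorem, this section has dimension $\dim W$. The polynomials $\eb^{a_j}f_j(\xi/\eb,\upsilon)$ vanish on $\widetilde W$ and equal $g_j$ at $\eb=0$. Hence the section lies in $V(g)$, and the first inequality is proved.
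\par
Consider now a minor of $df$ of order $r$ in which $b$ columns correspond to the variables $\xi$. Its degree in $\xi$ is at most $\sum_ja_j-b$, and its component of this degree is the same minor of $dg$. The second inequality follows if we apply the first one to $f$ together with all these minors.
\end{proof}

The next lemma identifies the leading components in our problem.

\begin{lemma}\label{Lem1.lead}
Let $\mathbf h$ be a smooth function and $\mathbf F=\mathbf G+\mathbf H_\xi$ a smooth vector field near a point $\mathbf z$. Assume that $\mathbf H_\xi$ depends linearly on a parameter $\xi$ and that $\mathbf H_\xi(\mathbf z)=0$. Then, for $j\ge1$, the number $D^j_{\mathbf F}\mathbf h(\mathbf z)$ is a polynomial in $\xi$ of degree at most $j-1$, and its component of degree $j-1$ equals
$$
d\mathbf h(\mathbf z)\,\mathbf H_\xi'(\mathbf z)^{j-1}\,\mathbf G(\mathbf z).
$$
\end{lemma}
\begin{proof}
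Every term of $D^j_{\mathbf F}\mathbf h$ is a product of a derivative of $\mathbf h$ and $j$ factors, each of which is $\mathbf F$ or one of its derivatives. An application of $D_{\mathbf F}$ differentiates one factor and adds a new undifferentiated $\mathbf F$. By induction, $D^j_{\mathbf F}\mathbf h$ is the sum of $d\mathbf h\,(\mathbf F')^{j-1}\mathbf F$ and terms with at least two undifferentiated factors $\mathbf F$. Since $\mathbf F(\mathbf z)=\mathbf G(\mathbf z)$ is independent of $\xi$, the latter terms have degree at most $j-2$.
\end{proof}

Finally, since $F_0$ and $h$ are only smooth, we need a way to pass from the dimensions of algebraic sets to measure.

\begin{lemma}\label{Lem1.null}
Let $\Cal S\subset\R^a\times\R^N$ be a semialgebraic set whose fibres $\Cal S_\eta\subset\R^N$, $\eta\in\R^a$, have dimension at most $N-c$. Let $M$ be a smooth manifold with $\dim M<c$ and let $\sigma:M\to\R^a$ be smooth. Then $\bigcup_{p\in M}\Cal S_{\sigma(p)}$ has measure zero in $\R^N$.
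\end{lemma}
\begin{proof}
By the $C^1$ cell decomposition theorem \cite[Chapter 7]{vdD}, $\Cal S$ is a finite union of sets of the form
$$
\{(\eta,g(\eta,s)):\ \eta\in T,\ s\in(0,1)^e\},
$$
where $T\subset\R^a$ is a $C^1$-submanifold, $g$ is a $C^1$-map and $e\le N-c$. Near each of its points, $T$ is the image of a $C^1$-retraction $\pi$ of an open subset of $\R^a$. Hence the union in question is covered by countably many images of open subsets of $M\times\R^e$ under $C^1$-maps $(p,s)\mapsto g(\pi(\sigma(p)),s)$. It remains to note that $\dim M+e<N$.
\end{proof}

\section{Linear systems at equilibria}\label{s2}
In this section we start from the classical case of a linear system and then solve the two linear problems to which the theorem will be reduced. All vectors and matrices here are complex, and covectors are written as rows.
\par
For a covector $\ell$ and a square matrix $A$, let $\mu_{\ell,A}$ be the monic polynomial of least degree such that $\ell\,\mu_{\ell,A}(A)=0$. Then the equations
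\begin{equation}\label{2.kal}
\ell A^{j-1}u=0,\qquad j=1,\dots,r,
\end{equation}
for the vector $u$ have rank $\min(r,\deg\mu_{\ell,A})$. In particular, the system $\dot u=Au$ in $\C^n$ is determined by the signal $\ell u(t)$ if and only if $\deg\mu_{\ell,A}=n$, which is the Kalman criterion \cite{Kal}. We need to know how the loss of rank in \eqref{2.kal} is balanced by the codimension of the matrices for which it occurs.
\par
The first problem corresponds to two distinct equilibria.

\begin{proposition}\label{Prop2.two}
Let $\ell,\tilde\ell$ be non-zero covectors and let $v\in\C^n$ be non-zero. On the space
$$
\Lambda:=\{(A,B,u,w)\in\C^{n\times n}\times\C^{n\times n}\times\C^n\times\C^n:\ (A+B)v=0\}
$$
consider the map $L=(L_1,\dots,L_{2n-1})$ given by
\begin{equation}\label{2.L}
L_j:=\ell A^{j-1}u-\tilde\ell B^{j-1}w.
\end{equation}
Then $\Sigma(L)$ has codimension at least $2n$ in $\Lambda$.
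\end{proposition}
\begin{proof}
Since $\dim\Lambda=2n^2+n$, we must show that $\dim\Sigma(L)\le 2n^2-n$. Let $P:=\mu_{\ell,A}$ and $\tilde P:=\mu_{\tilde\ell,B}$, and let $\rho$ be the degree of their least common multiple. Applying \eqref{2.kal} to the matrix $\diag(A,B)$, we see that $L$ has rank $\min(2n-1,\rho)$ as a linear map of $(u,w)$. Therefore $\rho\le2n-2$ on $\Sigma(L)$, and for such $(A,B)$ the solutions $(u,w)$ of $L=0$ form a space of dimension $2n-\rho$.
\par
{\it Step 1: matrices with a given polynomial.} Fix $P(s)=s^k+\sum_{i<k}c_is^i$ with $1\le k\le n$, and let $M_P:=\{A:\mu_{\ell,A}=P\}$. Put $\ell_i:=\ell A^i$. The covectors $\ell_0=\ell,\ell_1,\dots,\ell_{k-1}$ are independent and $\ell_k=-\sum_{i<k}c_i\ell_i$. A matrix $A\in M_P$ is determined by $\ell_1,\dots,\ell_{k-1}$ and by the images $\eta A$ of $n-k$ further covectors $\eta$ which complete these to a basis. Thus $\dim M_P=n^2-n$.
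\par
Let us also prescribe $Av=p$. This imposes one affine condition $(\eta A)v=\eta p$ on each of the $n-k$ images, together with the conditions
$$
\ell_{i+1}v=\ell_ip,\qquad i=0,\dots,k-1.
$$
The first $k-1$ of them successively restrict $\ell_1,\dots,\ell_{k-1}$ to hyperplanes. The last one reads
$$
\ell_{k-1}(p+c_{k-1}v)=-\sum_{i<k-1}c_i\ell_iv .
$$
If $k\ge2$ and $p\notin\C v$, it is a second independent condition on $\ell_{k-1}$. Consequently,
\begin{equation}\label{2.fib}
\dim\{A\in M_P:Av=p\}\le
\begin{cases} n^2-2n+1&\text{always},\\ n^2-2n&\text{if $k\ge2$ and $p\notin\C v$}.\end{cases}
\end{equation}
The same estimates hold for $B$.
\par
{\it Step 2: the case where $P$ or $\tilde P$ has degree at least two.} By symmetry, let $\deg P\ge2$. We claim that, for fixed $P$ and $\tilde P$, the pairs $(A,B)$ with $(A+B)v=0$ form a set of dimension at most $2n^2-3n$.
\par
The pairs with $Bv\notin\C v$ contribute at most $(n^2-n)+(n^2-2n)$ by \eqref{2.fib}. The pairs with $Av=-Bv=\kappa v$, $\kappa\in\C$, contribute at most $1+2(n-1)^2$, which does not exceed $2n^2-3n$ if $n\ge3$. Let $n=2$. Then $\ell v\ne0$, since otherwise the independent covectors $\ell$ and $\ell A$ would both annihilate $v$. From $0=\ell P(A)v=P(\kappa)\ell v$, we see that $\kappa$ takes finitely many values. So the contribution is at most $2=2n^2-3n$, and the claim is proved.
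\par
For a given $\rho$, the pairs $(P,\tilde P)$ form a set of dimension at most $\rho$, because a polynomial has finitely many monic divisors. Hence this part of $\Sigma(L)$ has dimension at most
$$
\rho+(2n^2-3n)+(2n-\rho)=2n^2-n.
$$
\par
{\it Step 3: the case $\ell A=a\ell$, $\tilde\ell B=b\tilde\ell$.} It defines a linear subspace $\Lambda_1\subset\Lambda$ by $2n-2$ equations, namely, $\ell A=0$ on $\ker\ell$ and $\tilde\ell B=0$ on $\ker\tilde\ell$. A linear dependence between these equations on $\Lambda$ means that
$$
\ell A\xi+\tilde\ell B\tilde\xi=\eta(A+B)v\quad\text{for all matrices $A,B$},
$$
with some $\xi\in\ker\ell$, $\tilde\xi\in\ker\tilde\ell$ and $\eta\ne0$. This is possible only if $\ell$ and $\tilde\ell$ are proportional and $\ell v=0$, and then the dependence is unique up to a factor. So $\Lambda_1$ has codimension $2n-3$ in this exceptional situation and $2n-2$ otherwise.
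\par
On $\Lambda_1$, we have $L_j=a^{j-1}\ell u-b^{j-1}\tilde\ell w$. Therefore $V(L)\cap\Lambda_1$ is the union of the two linear subspaces
$$
\Lambda':=\Lambda_1\cap\{\ell u=\tilde\ell w=0\},\qquad
\Lambda'':=\Lambda_1\cap\{a=b,\ \ell u=\tilde\ell w\}.
$$
The choice $A=-B=\operatorname{Id}$ shows that $a-b\not\equiv0$ on $\Lambda_1$, so both subspaces have codimension two in $\Lambda_1$. This finishes the proof outside the exceptional situation.
\par
{\it Step 4: the exceptional situation.} Now $\Lambda'$ and $\Lambda''$ have codimension $2n-1$ in $\Lambda$, so it suffices to find in each of them one point where $\operatorname{rank}dL=2n-1$. Rescaling $w$ and choosing a basis $\{e_i\}$ with the dual basis $\{e_i^*\}$, we may assume that $\ell=\tilde\ell=e_1^*$ and $v=e_2$. Take
$$
A=\diag(a,\alpha_2,\alpha_3,\dots,\alpha_n),\qquad B=\diag(b,-\alpha_2,\beta_3,\dots,\beta_n),
$$
$$
u=(c,1,1,\dots,1),\qquad w=(c,0,1,\dots,1),
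$$
where the numbers $a,\alpha_2,\dots,\alpha_n,\beta_3,\dots,\beta_n$ are distinct. For $\Lambda'$, take $c=0$ and $b$ different from all these numbers. For $\Lambda''$, take $c=1$ and $b=a$.
\par
The $L_j$ are the coefficients of $s^{-j}$ in the expansion at infinity of
$$
R(s):=\ell(s-A)^{-1}u-\ell(s-B)^{-1}w.
$$
The following variations are tangent to $\Lambda$, and they change $R$, up to a sign, as indicated:
$$
\begin{array}{ll}
\delta u=e_1:& (s-a)^{-1},\\
\delta A=-\delta B=e_1e_2^*:& (s-a)^{-1}(s-\alpha_2)^{-1},\\
\delta A=e_1e_i^*,\ \ i\ge3:& (s-a)^{-1}(s-\alpha_i)^{-1},\\
\delta B=e_1e_i^*,\ \ i\ge3:& (s-b)^{-1}(s-\beta_i)^{-1},\\
\delta w=e_1\ \ (\text{for }\Lambda'):& (s-b)^{-1},\\
\delta A=e_1e_1^*\ \ (\text{for }\Lambda''):& (s-a)^{-2}.
\end{array}
$$
In each case we get $2n-1$ linearly independent rational functions with a common denominator of degree $2n-1$. No non-trivial combination of them is $O(s^{-2n})$ as $s\to\infty$. Thus $dL$ has rank $2n-1$ at the chosen points, and the proof is complete.
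\end{proof}

The second problem corresponds to two equilibria which have merged.

\begin{proposition}\label{Prop2.tan}
Let $\ell\ne0$ and $\zeta$ be covectors and let $v\ne0$ satisfy $\ell v=0$. On the space
$$
\tilde\Lambda:=\{(A,C,u,w)\in\C^{n\times n}\times\C^{n\times n}\times\C^n\times\C^n:\ Av=0\}
$$
consider the map $\tilde L=(\tilde L_1,\dots,\tilde L_{2n-1})$ given by
\begin{equation}\label{2.Lt}
\tilde L_j:=(\zeta,\ell)\,\mathbf A^{j-1}\binom uw,\qquad \mathbf A:=\begin{pmatrix}A&0\\ C&A\end{pmatrix}.
\end{equation}
Then $V(\tilde L)$ has codimension at least $2n-1$ in $\tilde\Lambda$.
\end{proposition}
\begin{proof}
Let $P:=\mu_{\ell,A}$ and $k:=\deg P$. All covectors $\ell A^i$ belong to the annihilator $v^\perp$ of $v$, so $1\le k\le n-1$. We have $(\zeta,\ell)P(\mathbf A)=(\eta,0)$, where $\eta$ depends affinely on $C$ for a fixed $A$. This affine map is onto. Indeed, if $\ell A^iC=0$ for $i<k-1$, then $\eta=\zeta P(A)+\ell A^{k-1}C$, and the last covector is still arbitrary.
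\par
The polynomial $\mu_{(\zeta,\ell),\mathbf A}$ is divisible by $P$ and therefore equals $P\mu_{\eta,A}$. Put $k^*:=\deg\mu_{\eta,A}\in\{0,\dots,n\}$. Then $k+k^*\le2n-1$, so $\tilde L$ has rank $k+k^*$ in $(u,w)$. It is thus enough to prove that the pairs $(A,\eta)$ with given $k$ and $k^*$ have codimension at least
\begin{equation}\label{2.cod}
(n-1-k)+(n-k^*)
\end{equation}
in the space of all pairs $(A,\eta)$ with $Av=0$.
\par
Let $O:=\operatorname{span}\{\ell A^j\}_{j\ge0}$, $O^*:=\operatorname{span}\{\eta A^j\}_{j\ge0}$ and $I:=O\cap O^*$. Fix $i:=\dim I$, and put $\delta:=0$ if $O^*\subset v^\perp$ and $\delta:=1$ otherwise. The successive choices of $O$ (which contains $\ell$ and lies in $v^\perp$), of $I$ and of $O^*$ depend on at most
\begin{equation}\label{2.par}
(k-1)(n-1-k)+i(k-i)+(k^*-i)(n-1+\delta-k^*)
\end{equation}
parameters. Acting on covectors, a matrix with $Av=0$ is an arbitrary linear map with values in $v^\perp$. It must send $I$ to $I$, a complement of $I$ in $O$ to $O$, and a complement of $I$ in $O^*$ to $O^*\cap v^\perp$. This gives
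\begin{equation}\label{2.con}
i(n-1-i)+(k-i)(n-1-k)+(k^*-i)(n-1+\delta-k^*)
\end{equation}
independent linear conditions on $A$. The difference of \eqref{2.con} and \eqref{2.par} equals $n-1-k$. The inclusion $\eta\in O^*$ gives $n-k^*$ further conditions, and we arrive at \eqref{2.cod}.
\end{proof}

\section{The Takens theorem and quadratic perturbations}\label{s3}
We now combine the lemmas of Section \ref{s1} with the two propositions just proved. The only property of quadratic vector fields that we need is the following: for every $v\ne0$ and every matrix $C$, there is a symmetric bilinear map $H$ with $H(v,\cdot)=C$. Indeed, choose a covector $\theta$ with $\theta v=1$ and put
\begin{equation}\label{3.H}
H(\xi_1,\xi_2):=(\theta\xi_1)C\xi_2+(\theta\xi_2)C\xi_1-(\theta\xi_1)(\theta\xi_2)Cv.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th0.main}]
{\it Step 1: a fixed pair of points.} Since $h$ has no critical points, the set
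$$
M:=\{(x,y)\in\Omega\times\Omega:\ x\ne y,\ h(x)=h(y)\}
$$
is a manifold of dimension $2n-1$. For $F=F_0+Q$, put
$$
E_j(Q;x,y):=D_F^jh(x)-D_F^jh(y),\qquad E:=(E_1,\dots,E_{2n-1}).
$$
Each $E_j$ is a universal polynomial in $Q$, $x$, $y$ and the jets of $F_0$ and $h$ at $x$ and $y$. In particular, it makes sense for complex $Q$.
\par
Fix $(x,y)\in M$ and let $v:=x-y$. Write $\Cal P_2\otimes\C=X\oplus U$, where $X$ consists of the fields vanishing at $x$ and $y$, and $U$ is any complement. The vectors $u:=F(x)$ and $w:=F(y)$ do not depend on the $X$-component $\xi$ of $Q$ and are affine coordinates on $U$. Put $A:=\xi'(x)$ and $B:=\xi'(y)$. As $\xi$ is quadratic,
$$
(A+B)v=2(\xi(x)-\xi(y))=0.
$$
Conversely, every pair of matrices with $(A+B)v=0$ comes from the field
\begin{equation}\label{3.xi}
\xi(z)=B(z-y)+\tfrac12H(z-y,z-y),\qquad H(v,\cdot)=A-B,
\end{equation}
which belongs to $X$. Thus $Q\mapsto(A,B,u,w)$ is an affine surjection onto $\Lambda$.
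\par
By Lemma \ref{Lem1.lead}, applied at $x$ and at $y$, the polynomial $E_j$ has degree at most $j-1$ in $\xi$. Its component of this degree is \eqref{2.L} with $\ell=dh(x)$ and $\tilde\ell=dh(y)$. Lemma \ref{Lem1.deg} and Proposition \ref{Prop2.two} now show that
\begin{equation}\label{3.cod}
\operatorname{codim}\Sigma(E(\,\cdot\,;x,y))\ge2n.
\end{equation}
The argument is purely algebraic and is valid for arbitrary values of the jets of $F_0$ and $h$, as long as $x\ne y$, $dh(x)\ne0$ and $dh(y)\ne0$.
\par
{\it Step 2: injectivity.} We apply Lemma \ref{Lem1.null} with $c=2n$ and with the map $\sigma$ which assigns to $(x,y)\in M$ these two points and the relevant jets. By \eqref{3.cod}, almost every $Q\in\Cal P_2$ has the property
\par\smallskip
(a) the differential of $E$ with respect to $Q$ has rank $2n-1$ at every zero $(x,y)\in M$ of $E(Q;\cdot)$.
\par\smallskip\noindent
On the open subset of $\Cal P_2\times M$ where this rank is $2n-1$, the map $E$ is a submersion. By (a) and the parametric transversality theorem, almost every $Q$ also has the property
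\par\smallskip
(b) the differential of $E(Q;\cdot):M\to\R^{2n-1}$ is invertible at all zeros of this map.
\par\smallskip\noindent
Finally, for fixed $x\ne y$, the equations $F(x)=F(y)=0$ define an affine subspace of codimension $2n$ in $\Cal P_2$. By Lemma \ref{Lem1.null} again, almost every $Q$ has the property
\par\smallskip
(c) no pair $(x,y)\in M$ consists of two equilibria of $F$.
\par\smallskip
Let (b) and (c) hold and suppose that $J^F_{2n+1}(x)=J^F_{2n+1}(y)$ for some $x\ne y$. Then $(x,y)\in M$ and $E_1=\dots=E_{2n}=0$ at this point. The derivative of $E_j$ along the vector $\mathbf v:=(F(x),F(y))$ equals $E_{j+1}$. For $j=0$, this shows that $\mathbf v$ is tangent to $M$. For $j=1,\dots,2n-1$, it shows that $\mathbf v$ lies in the kernel of the differential of $E(Q;\cdot)$. By (b), $\mathbf v=0$, which contradicts (c). So $J^F_{2n+1}$ is injective.
\par
{\it Step 3: immersion.} The set
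$$
\tilde M:=\{(z,v)\in\Omega\times\R^n:\ dh(z)v=0,\ |v|=1\}
$$
is a manifold of dimension $2n-2$. The map $J^F_{2n}$ fails to be an immersion if and only if, for some $(z,v)\in\tilde M$,
$$
\tilde E_j(Q;z,v):=d(D_F^jh)(z)v=0,\qquad j=1,\dots,2n-1.
$$
Note that $\tilde E_j=D^j_{\mathbf F}\mathbf h(z,v)$, where
$$
\mathbf F(z,v):=(F(z),F'(z)v),\qquad \mathbf h(z,v):=dh(z)v.
$$
Fix $(z,v)\in\tilde M$. This time let $X$ consist of the complex quadratic fields $\xi$ with $\xi(z)=0$ and $\xi'(z)v=0$. Then $u:=F(z)$ and $w:=F'(z)v$ are affine coordinates on a complement $U$. Put $A:=\xi'(z)$ and $C:=\xi''(v,\cdot)$. By \eqref{3.H}, the map $Q\mapsto(A,C,u,w)$ is an affine surjection onto $\tilde\Lambda$.
\par
The contribution of $\xi$ to $\mathbf F$ vanishes at $(z,v)$, and its differential there is the matrix $\mathbf A$ from \eqref{2.Lt}. By Lemma \ref{Lem1.lead}, $\tilde E_j$ has degree at most $j-1$ in $\xi$, and its component of this degree is \eqref{2.Lt} with $\ell=dh(z)$ and $\zeta=h''(z)(v,\cdot)$. By Lemma \ref{Lem1.deg} and Proposition \ref{Prop2.tan}, the common zeros of $\tilde E_1,\dots,\tilde E_{2n-1}$ have codimension at least $2n-1$ in $\Cal P_2\otimes\C$. Since $\dim\tilde M<2n-1$, Lemma \ref{Lem1.null} finishes the proof.
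\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor0.delay}]
Let $K_1\subset\Omega$ be a compact neighbourhood of $K$. The map $J:=J^F_{2n+1}$ is an injective immersion, so $|J(x)-J(y)|\ge c|x-y|$ on $K_1$ for some $c>0$. Replace the components of $T^F_{2n+1,\tau}$ by their forward differences of orders $j=0,\dots,2n$, divided by $\tau^j$. This is an invertible linear change of coordinates in $\R^{2n+1}$. The $j$th new component is a weighted average of $D_F^jh\circ S(t)$ over $t\in[0,j\tau]$. Hence the new map $J_\tau$ converges to $J$ in $C^1$ on a neighbourhood of $K_1$ as $\tau\to0$. For small $\tau$, the Lipschitz constant of $J_\tau-J$ on $K_1$ is less than $c/2$, so $|J_\tau(x)-J_\tau(y)|\ge\frac c2|x-y|$ on $K_1$. This gives both the embedding property and \eqref{0.lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th0.pol}]
For polynomial $F_0$ and linear $h$, the proof of Theorem \ref{Th0.main} can be repeated with $\Omega=\C^n$ and complex $F_0$ and $Q$. In Step 2, all real dimensions and codimensions are doubled. In Step 3, $\tilde M$ has real dimension $4n-3$, which is less than the real codimension $4n-2$. By the Fubini theorem, $J^F_{2n+1}:\C^n\to\C^{2n+1}$ is an injective immersion for almost every $F\in\Cal P_m\otimes\C$. The set of exceptional $F$ is constructible by the Chevalley theorem, so it lies in a proper algebraic subset.
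\par
Let $F_m$ be the homogeneous part of $F$ of degree $m$. We impose two more conditions:
\begin{equation}\label{3.top}
V(h,D_{F_m}h,\dots,D_{F_m}^{n-1}h)=\{0\},\qquad V(F_m)=\{0\}\quad\text{in $\C^n$}.
\end{equation}
They are Zariski open, and we check that they can be satisfied. Choose coordinates in which $h=\sum_iz_i$, and let the $i$th component of $F_m$ be $\theta_iz_i$, where $\theta_i:=(3^iz_i)^{m-1}$. The second condition is then clear. Moreover, $D^j_{F_m}h$ is a positive multiple of $\sum_iz_i\theta_i^j$. If these sums vanish for $j<n$, the Vandermonde determinant shows that the sum of the $z_i$ over each group of indices with equal $\theta_i$ is zero. If the common value $\theta$ in a group is non-zero, then $|z_i|=3^{-i}|\theta|^{1/(m-1)}$, and the largest term exceeds the sum of all the others. Hence all $\theta_i$ vanish and $z=0$.
\par
Let $\Cal Z$ be the set of real points of the union of the algebraic sets excluded above. It is a proper algebraic subset of $\Cal P_m$. For $F\notin\Cal Z$, the leading forms of the $n$ components of $J^F_n$ have no common non-trivial zero by \eqref{3.top}. So $J^F_n$, and with it $J^F_{2n+1}$, is a finite morphism. A finite injective morphism with everywhere injective differential is an isomorphism onto its closed image \cite[Theorem 14.9]{Ha}. Therefore $J^F_{2n+1}$ has a polynomial left inverse, and taking the real parts of its coefficients gives \eqref{0.inv}. The last assertion of the theorem is proved in Example \ref{Ex4.sharp}.
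\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor0.id}]
For each $e\in\mathbb N$, consider the pairs $(F,x_0)$ for which some non-zero polynomial $g$ of degree at most $e$ satisfies $D_F^jg(x_0)=0$ for all $j\ge0$. They form an algebraic set, since the condition says that all maximal minors of an infinite matrix vanish. This set is proper: it does not contain the pair $F=(\lambda_iz_i)_{i=1}^n$, $x_0=(1,\dots,1)$ with rationally independent $\lambda_i$. Hence, for almost every $(F,x_0)$, we have $F\notin\Cal Z$ and no non-zero polynomial vanishes along the trajectory. By analyticity, every arc of it is Zariski dense in $\C^n$.
\par
Let $\Psi$ be as in \eqref{0.inv} and put $\Phi:=\Psi\circ(\tilde h,D_G\tilde h,\dots,D_G^{2n}\tilde h)$. This is a polynomial map, and $x(t)=\Phi(y(t))$ on the given interval. Thus $\Phi$ maps the Zariski closure of the arc $y(\cdot)$ onto a dense subset of $\C^n$. It follows that $n'=n$, that this closure is $\C^n$ and that $\Phi$ is dominant. The identities $\Phi'G=F\circ\Phi$ and $h\circ\Phi=\tilde h$ hold on the arc and therefore hold everywhere.
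\par
Let $e:=\deg\Phi\ge1$. By the second condition in \eqref{3.top}, $F\circ\Phi$ has degree exactly $me$, while $\Phi'G$ has degree at most $e-1+m$. Hence $(m-1)(e-1)\le0$, that is, $e=1$. A dominant affine map of $\C^n$ to itself is invertible, which completes the proof.
\end{proof}

\begin{remark}
The bound on the degree of $G$ in Corollary \ref{Cor0.id} cannot be omitted. For $h=x_1$, the substitution $x_2\mapsto x_2+x_1^2$ produces a polynomial system, in general of higher degree, with the same signals.
\end{remark}

\section{Examples}\label{s4}
The examples below show what can and what cannot be improved in our results. We begin with the number of measurements. Here, too, the obstruction comes from a pair of equilibria.

\begin{example}\label{Ex4.sharp}
Let $h=\ell:=e_1^*$, $x=e_2$ and $y=0$. Let $N$ be the shift matrix, $Ne_1=0$ and $Ne_i=e_{i-1}$, and put
$$
A:=N,\qquad B:=-N+e_ne_1^*.
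$$
Then $(A+B)(x-y)=0$. So \eqref{3.xi} defines a real quadratic vector field $F_*$ with equilibria $x$ and $y$ and with linearizations $A$ and $B$ there. Clearly, $J^{F_*}_{2n}(x)=J^{F_*}_{2n}(y)=0$. The differential of the map
$$
(x',y')\mapsto J^{F_*}_{2n}(x')-J^{F_*}_{2n}(y')
$$
at $(x,y)$ is $(u,w)\mapsto(\ell A^ju-\ell B^jw)_{j=0}^{2n-1}$. The polynomials
$$
\mu_{\ell,A}(s)=s^n,\qquad \mu_{\ell,B}(s)=s^n+(-1)^n
$$
are coprime, so this differential is invertible. By the implicit function theorem, $J^F_{2n}$ has a double point near $(x,y)$ for every $F\in\Cal P_m$ close to $F_*$. The $C^1$-convergence used in the proof of Corollary \ref{Cor0.delay} gives the same for $T^F_{2n,\tau}$ with small $\tau$. Thus $2n+1$ cannot be replaced by $2n$ for any $n\ge2$ and $m\ge2$.
\end{example}

The exceptional set $\Cal Z$ is not empty and contains well-known models.

\begin{example}\label{Ex4.lor}
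Consider the Lorenz system \cite{Lo}
$$
\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=rx_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-bx_3.
$$
The $x_3$-axis is invariant, so its points cannot be distinguished by observing $x_1$ or $x_2$. The symmetry $(x_1,x_2,x_3)\mapsto(-x_1,-x_2,x_3)$ shows that $x_3$ does not determine the state either. By Theorem \ref{Th0.pol}, these failures are not typical for quadratic systems. For almost every small change of the thirty coefficients of the right-hand side, each of the three coordinates, together with its first six time derivatives, determines the state by a polynomial formula.
\end{example}

For dissipative systems, the conclusion concerns all trajectories.

\begin{example}\label{Ex4.dis}
Let $F_0\in C^\infty(\R^n,\R^n)$ satisfy $x\cdot F_0(x)\le-|x|^4$ for large $|x|$. Then $F_0+Q$ has an absorbing ball for every $Q\in\Cal P_2$. Applying Corollary \ref{Cor0.delay} to this ball, we see that, for almost every $Q$, each coordinate is an asymptotically determining functional. By \eqref{0.lip}, the distance between two trajectories is eventually controlled linearly by the difference of their signals. It is shown in \cite{KKZ} that a particular system, such as two oscillators of equal frequency, may have no linear determining functional at all. In finite dimensions, this phenomenon therefore disappears after almost any quadratic perturbation.
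\end{example}

\section{Open problems}\label{s5}
We mention three questions which our method does not settle. The first one concerns the degree of the perturbation.

\begin{problem}
The proof uses quadratic terms to make the linearizations at two points almost independent. For affine $Q$, we have $A=B$, and the equations \eqref{2.L} have rank at most $n$ in $(u,w)$.
\par
{\it Does Theorem \ref{Th0.main} remain true with $\Cal P_1$ in place of $\Cal P_2$?}
\par
For $F_0=0$ and linear $h$, the answer is positive by the Kalman criterion.
\end{problem}

The second question concerns models with additional structure.

\begin{problem}
Many quadratic systems conserve energy in the nonlinear term or couple the variables along a sparse graph. For such classes, the matrices in Section \ref{s2} satisfy further relations. In the sparse case, the observed variable can also be cut off from the others by a few conditions on the coefficients, so an estimate like \eqref{3.cod} cannot be expected.
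\par
{\it For which of these classes do $2n+1$ derivatives of one coordinate generically determine the state?}
\end{problem}

The last question concerns the size of the delay.

\begin{problem}
In Corollary \ref{Cor0.delay}, the delay has to be small, depending on $F$ and $K$. For a fixed $\tau$, the map $T^F_{k,\tau}$ is not polynomial in $Q$, and Lemma \ref{Lem1.deg} does not apply.
\par
{\it Let $\tau>0$ be given. Is $T^F_{2n+1,\tau}$ injective on its domain of definition for almost every $F\in\Cal P_m$ and a fixed linear $h\ne0$?}
\end{problem}

\begin{thebibliography}{99}
\bibitem{Ae}
D. Aeyels, {\it Generic observability of differentiable systems}, SIAM J. Control Optim. 19 (1981), 595--603.
\bibitem{vdD}
L. van den Dries, {\it Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
\bibitem{Ei}
D. Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.
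\bibitem{FP}
C. Foias and G. Prodi, {\it Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova 39 (1967), 1--34.
\bibitem{GK}
J.-P. Gauthier and I. Kupka, {\it Deterministic Observation Theory and Applications}, Cambridge University Press, 2001.
\bibitem{Ha}
J. Harris, {\it Algebraic Geometry: A First Course}, Springer, 1992.
\bibitem{In}
Y. Inouye, {\it On the observability of autonomous nonlinear systems}, J. Math. Anal. Appl. 60 (1977), 236--247.
\bibitem{Ja}
R. Jaoui, {\it The density of strongly minimal algebraic vector fields}, arXiv preprint, 2023.
\bibitem{KKZ}
V. Kalantarov, A. Kostianko and S. Zelik, {\it Determining functionals and finite-dimensional reduction for dissipative PDEs revisited}, arXiv preprint, 2021; J. Differential Equations 345 (2023), 78--103.
\bibitem{Kal}
R. Kalman, {\it Mathematical description of linear dynamical systems}, J. SIAM Control Ser. A 1 (1963), 152--192.
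\bibitem{Lo}
E. Lorenz, {\it Deterministic nonperiodic flow}, J. Atmos. Sci. 20 (1963), 130--141.
\bibitem{NV1}
R. Navarrete and D. Viswanath, {\it Delay embedding of periodic orbits using a fixed observation function}, arXiv:1710.00128.
\bibitem{NV2}
R. Navarrete and D. Viswanath, {\it Prevalence of delay embeddings with a fixed observation function}, Physica D 414 (2020), 132697.
\bibitem{PCFS}
N. Packard, J. Crutchfield, J. Farmer and R. Shaw, {\it Geometry from a time series}, Phys. Rev. Lett. 45 (1980), 712--716.
\bibitem{Rob}
J. Robinson, {\it A topological delay embedding theorem for infinite-dimensional dynamical systems}, Nonlinearity 18 (2005), 2135--2143.
\bibitem{SYC}
T. Sauer, J. Yorke and M. Casdagli, {\it Embedology}, J. Stat. Phys. 65 (1991), 579--616.
\bibitem{Sus}
H. Sussmann, {\it Existence and uniqueness of minimal realizations of nonlinear systems}, Math. Systems Theory 10 (1977), 263--284.
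\bibitem{Tak}
F. Takens, {\it Detecting strange attractors in turbulence}, Lecture Notes in Math. 898, Springer, 1981, 366--381.
\end{thebibliography}
\end{document}
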